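\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\newtheorem{exm}[thr]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Irreducible representations of surface groups]{On the number of irreducible representations of surface groups over finite fields}
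\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a formula for the number of absolutely simple objects in a $2$-Calabi--Yau category over a finite field. It gives the $E$-polynomials of the singular $\GL_n$- and $\SL_n$-character varieties of closed orientable surfaces for all $n$, and a product formula for the Euler characteristics. Higgs bundles of arbitrary rank and degree and modules over preprojective algebras are treated as well.
\end{abstract}
\maketitle

\section{Introduction}
A moduli space of representations parametrizes only the semisimple ones. To count its points over a finite field, and hence to find its $E$-polynomial, one has to count irreducible representations. The number that is usually accessible is a different one: the number of all representations, each weighted by the inverse order of its automorphism group.

For quivers, Reineke \cite{Re} used the Hall algebra to pass from the second number to the first. Mozgovoy and Reineke \cite{MR1} expressed the outcome as an identity
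$$r\circ\Exp\Big(\frac{a}{1-q}\Big)=1,$$
where $r$ is the series of weighted counts, $a$ counts absolutely stable representations, and $\circ$ is a twisted product. The same method applies to free groups \cite{MR2} and virtually free groups \cite{Ko}. It depends on the vanishing of $\Ext^2$, which makes integration over the Hall algebra multiplicative.

\smallskip
The basic example beyond its reach is the fundamental group $\Gamma$ of a closed orientable surface of genus $g$. Hausel and Rodriguez-Villegas \cite{HRV} counted the points of $\Hom(\Gamma,\GL_n)$ and of the smooth \emph{twisted} character varieties, and Mereb \cite{Mer} treated the twisted varieties for $\SL_n$. The character variety $\Hom(\Gamma,\GL_n)/\!\!/\GL_n$ itself is singular in general and has been studied rank by rank. Logares, Mu\~noz and Newstead \cite{LMN} and Mart\'inez and Mu\~noz \cite{MM} computed $E$-polynomials for $n=2$. Baraglia and Hekmati \cite{BH} did so for $n\le3$ by listing the types of reducible representations. Intersection cohomology is understood in higher rank through the work of Davison, Hennecart and Schlegel Mejia \cite{DHS}. For $n\ge4$ and $g\ge 2$, however, we know of no formula for the ordinary $E$-polynomial, or even for the Euler characteristic of the $\SL_n$-character variety.

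\smallskip
In this paper we solve the problem for all $n$ and $g$. Our first result, Theorem \ref{thr:main}, replaces the identity of \cite{MR1} in any abelian category of finite length that is numerically $2$-Calabi--Yau. The integral is no longer multiplicative, but the correction satisfies a recursion which can be solved by a sum over partitions.

Our second result, Theorems \ref{thr:GL} and \ref{thr:SL}, shows that the character varieties of $\Gamma$ and their irreducible loci are counted by polynomials, and determines these polynomials. For example, let $a_n(q)$ be the number of absolutely irreducible $n$-dimensional representations of $\Gamma$ over $\FF_q$, and write $\Exp(\sum a_nx^n/(1-q))=\sum f_nx^n$. Then
$$\sum_\lambda x^{|\lambda|}\prod_{j\ge1}q^{(1-g)\lambda_j^2}f_{\lambda_j-\lambda_{j+1}}
=\Pow\Big(\sum_\lambda h_\lambda(q)x^{|\lambda|},\,1-q\Big),$$
where $\lambda$ runs over partitions and $h_\lambda$ is an explicit hook product.

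Our third result, Theorem \ref{thr:euler}, comes from the expansion at $q=1$. For $g\ge2$, the Euler characteristics of the $\SL_n(\CC)$-character varieties $Y_n$ are given by
$$\sum_{n\ge1}\frac{e(Y_n)}{n^s}=\frac{\zeta(s-4g+2)\,\zeta(s-2g+1)}{\zeta(s-4g+3)\,\zeta(s-2g)\,\zeta(s-2g+2)}.$$

Finally, Theorems \ref{thr:preproj} and \ref{thr:higgs} count stable and polystable modules over preprojective algebras, and stable and polystable Higgs bundles, with no coprimality assumption. We do not determine individual Betti numbers, and we do not treat reductive groups outside type $A$.

\smallskip
Section \ref{sec:comb} fixes the combinatorial notation, and Section \ref{sec:cat} introduces the categories and their Hall algebras. The general formula is proved in Section \ref{sec:main}. It is applied to surface groups in Section \ref{sec:surface} and expanded at $q=1$ in Section \ref{sec:euler}. Section \ref{sec:other} contains the two remaining applications.

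\section{Combinatorial preliminaries}\label{sec:comb}
On power series over $\QQ(q)$ in one or several variables $x$, let $\psi_m$ be the substitution $q\mapsto q^m$, $x\mapsto x^m$. As in \cite{MR1}, we put
$$\Exp(f)=\exp\Big(\sum_{m\ge1}\frac{\psi_m(f)}m\Big),\qquad \Pow(f,c)=\Exp(c\Log f),$$
where $\Log$ is the inverse of $\Exp$. An ordinary power $f^c$ means $\exp(c\log f)$. The M\"obius function is denoted by $\mu$, and the coefficient of $x^\alpha$ in $f$ by $f_\alpha$.

Let $(s)_m=\prod_{i=1}^m(1-s^i)$. The number of flags in $\FF_s^m$ with successive quotients of dimensions $m_1,m_2,\dots$ is $(s)_m/\prod_j(s)_{m_j}$. We also use the classical identities
\begin{gather}
\sum_{m\ge0}\frac{y^m}{(s)_m}=\exp\Big(\sum_{l\ge1}\frac{y^l}{l(1-s^l)}\Big),\qquad
\frac{(-1)^ms^{\binom m2}}{\#\GL_m(\FF_s)}=\frac1{(s)_m},\label{eq:euler}\\
\sum_{j=0}^m(-1)^js^{\binom j2}\frac{(s)_m}{(s)_j(s)_{m-j}}=0\qquad(m>0).\label{eq:binom}
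\end{gather}

Let $\Lambda$ be a free commutative monoid with a symmetric biadditive form $\chi:\Lambda\times\Lambda\to\ZZ$. Write $\alpha\ge\beta$ if $\alpha-\beta\in\Lambda$. For a formal series $f=\sum_{\alpha\in\Lambda}f_\alpha x^\alpha$ with $f_0=1$, define
\begin{equation}\label{eq:T}
T(f)=\sum_{\lambda_1\ge\lambda_2\ge\cdots}\ \prod_{j\ge1}q^{\chi(\lambda_j,\lambda_j)/2}\,f_{\lambda_j-\lambda_{j+1}}\,x^{\lambda_j}.
\end{equation}
The sum runs over weakly decreasing sequences in $\Lambda$ that are eventually zero, and $q$ is a variable or a positive number. The differences $\alpha_j=\lambda_j-\lambda_{j+1}$ form an arbitrary finitely supported sequence in $\Lambda$, and
\begin{equation}\label{eq:diff}
\sum_j\lambda_j=\sum_jj\alpha_j.
\end{equation}

\begin{lmm}\label{lmm:triangular}
The coefficient $T(f)_\alpha$ is the sum of $q^{\chi(\alpha,\alpha)/2}f_\alpha$ and a polynomial in the $f_\beta$ with $\beta<\alpha$. Thus $T$ is a bijection on series with constant term $1$.
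\end{lmm}
\begin{proof}
If $\sum_jj\alpha_j=\alpha\ne0$, then either $(\alpha_j)=(\alpha,0,0,\dots)$ or all $\alpha_j<\alpha$.
\end{proof}

For a complex variety $X$, let $E(X)=\sum_{i,j,l}(-1)^l h^{i,j}(H_c^l(X))u^iv^j$ be its $E$-polynomial. Its value at $u=v=1$ is the Euler characteristic $e(X)$.

\begin{thr}[Katz, {\cite[Appendix]{HRV}}]\label{thr:katz}
Let $X_1,\dots,X_l$ be separated schemes of finite type over a finitely generated subring $B\subset\CC$, and let $c_i\in\ZZ$. If $\sum c_i\#X_i(k)=0$ for every homomorphism from $B$ to a finite field $k$, then $\sum c_iE(X_{i,\CC})=0$.
\end{thr}

Suppose in particular that $\#X(k)=P(\#k)$ for all such $k$, with $P\in\QQ(q)$. Clearing denominators, we get $E(X_\CC)=P(uv)$, and therefore $P\in\ZZ[q]$. In this situation we write $q=uv$.

\section{Calabi--Yau categories}\label{sec:cat}
Let $k=\FF_q$ and $k_m=\FF_{q^m}$. Let $\cA$ be an essentially small $k$-linear abelian category in which all objects have finite length and all spaces $\Hom$ and $\Ext^1$ are finite-dimensional. Sums over objects are taken over isomorphism classes, while sums written with $\subset$ or $\supset$ are taken over subobjects.

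\begin{dfn}
We call $\cA$ \emph{numerically $2$-Calabi--Yau} if
$$\chi(M,N)=\dim\Hom(M,N)-\dim\Ext^1(M,N)+\dim\Hom(N,M)$$
is symmetric, and is additive in each argument on short exact sequences.
\end{dfn}

\begin{exm}\label{exm:cy}
The following categories have this property.
\begin{enumerate}
\item Finite-dimensional representations of the fundamental group $\Gamma$ of a closed orientable surface of genus $g\ge1$. Here $\Ext^i(M,N)=H^i(\Gamma,\Hom_k(M,N))$, and Poincar\'e duality gives $\chi(M,N)=(2-2g)\dim M\dim N$.
\item Finite-dimensional modules over the preprojective algebra of a quiver, or semistable modules of a fixed slope. Here $\chi$ is the symmetrized Ringel form of the dimension vectors \cite[Lemma 1]{CB}.
\item Semistable Higgs bundles of a fixed slope on a smooth projective geometrically connected curve of genus $g$. Serre duality and the Riemann--Roch theorem give $\chi(M,N)=(2-2g)\rk M\rk N$, see \cite{GK}.
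\end{enumerate}
\end{exm}

From now on $\cA$ is numerically $2$-Calabi--Yau. Let $\Lambda$ be the free commutative monoid on its simple objects. An object $M$ has a class in $\Lambda$, given by its composition factors, and we write $x^M$ for the corresponding monomial. Each class contains finitely many objects, and $\chi$ is a form on $\Lambda$. We work in the ring $\CC[\![\Lambda]\!]$ of all formal series $\sum f_\alpha x^\alpha$.

\subsection{Absolutely simple objects}
Let $\cA_m$ be the category of objects $M\in\cA$ equipped with a $k$-algebra homomorphism $k_m\to\End M$. In each of the above examples, it is the corresponding category over $k_m$. A simple object of $\cA_m$ is \emph{absolutely simple} if its endomorphism ring is $k_m$. Put
$$a^{[m]}=\sum_{S'}x^{S'},$$
where $S'$ runs over the absolutely simple objects of $\cA_m$, and $x^{S'}$ refers to the underlying object of $\cA$. Define
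\begin{equation}\label{eq:f}
f=\exp\Big(\sum_{m\ge1}\frac{a^{[m]}}{m(1-q^m)}\Big),\qquad b=\exp\Big(\sum_{m\ge1}\frac{a^{[m]}}m\Big).
\end{equation}
These series play the roles of $\Exp(a/(1-q))$ and $\Exp(a)$. For a simple object $S\in\cA$, let $q_S$ be the cardinality of the finite field $\End S$.

\begin{lmm}[cf. {\cite[Section 4]{MR1}}]\label{lmm:product}
We have
$$f=\prod_{S\text{ simple}}\ \sum_{m\ge0}\frac{x^{mS}}{(q_S)_m},\qquad b=\sum_{M\text{ semisimple}}x^M.$$
\end{lmm}
\begin{proof}
The isotypic components of the socle of an object are stable under its endomorphisms. So the object underlying a simple object of $\cA_m$ is a power of a simple object $S\in\cA$. Let $\End S=k_t$. The simple objects of $\cA_m$ lying over $S$ correspond to the simple modules over $k_t\otimes_kk_m$. They are absolutely simple if and only if $t\mid m$. In that case there are $t$ of them, each with underlying object $S^{m/t}$.

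Consequently $S$ contributes $\sum_{l\ge1}x^{lS}/(l(1-q_S^l))$ to $\log f$ and $\sum_{l\ge1}x^{lS}/l$ to $\log b$. The first formula follows from \eqref{eq:euler}, and the second from $b=\prod_S(1-x^S)^{-1}$.
\end{proof}

\subsection{The Hall algebra and its integral}
The product in the Hall algebra is $[M]\cdot[N]=\sum_Xg^X_{M,N}[X]$, where $g^X_{M,N}$ counts the subobjects of $X$ isomorphic to $N$ with quotient isomorphic to $M$. We normalize the integral by
$$\int[M]=\frac{y(M)}{\#\Aut M},\qquad y(M)=q^{\chi(M,M)/2}x^M,$$
and put
$$r=\sum_M\int[M].$$

\begin{lmm}\label{lmm:integral}
We have
$$\int\big([M]\cdot[N]\big)=\#\Hom(N,M)\cdot\int[M]\cdot\int[N].$$
\end{lmm}
\begin{proof}
Riedtmann's formula \cite{Rie} gives
$$\sum_X\frac{g^X_{M,N}}{\#\Aut X}=\frac{\#\Ext^1(M,N)}{\#\Hom(M,N)\,\#\Aut M\,\#\Aut N}
=\frac{q^{-\chi(M,N)}\,\#\Hom(N,M)}{\#\Aut M\,\#\Aut N}.$$
Every $X$ that occurs satisfies $y(X)=q^{\chi(M,N)}y(M)y(N)$.
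\end{proof}

For a semisimple object $M=\bigoplus S^{m_S}$, put $\gamma_M=\prod_S(-1)^{m_S}q_S^{\binom{m_S}2}$. For all other objects put $\gamma_M=0$.

\begin{lmm}[cf. {\cite[Lemma 3.4]{Re}}]\label{lmm:inverse}
In the completed Hall algebra, we have
$$\Big(\sum_M\gamma_M[M]\Big)\cdot\Big(\sum_N[N]\Big)=1.$$
\end{lmm}
\begin{proof}
The coefficient of $[X]$ is $\sum_{N\subset X}\gamma_{X/N}$. Only subobjects containing the radical contribute, so we may replace $X$ by its largest semisimple quotient. The sum then factors over the isotypic components, and it vanishes for $X\ne0$ by \eqref{eq:binom}.
\end{proof}

\section{The inversion formula}\label{sec:main}
We keep the notation of Section \ref{sec:cat}.

\begin{thr}\label{thr:main}
For any numerically $2$-Calabi--Yau category, we have
$$r\cdot T(f)=1$$
in $\CC[\![\Lambda]\!]$, where $f$ is given by \eqref{eq:f} and $T$ by \eqref{eq:T}.
\end{thr}

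Integrating the identity of Lemma \ref{lmm:inverse} produces the series
$$F(M)=\sum_N\#\Hom(N,M)\int[N].$$
We first show that each of them is an explicit multiple of $F(0)=r$.

\begin{prp}\label{prp:F}
For any object $M$, we have
$$F(M)=r\cdot\sum_{M\supset M_2\supset M_3\supset\cdots}\ \prod_{j\ge2}y(M_j),$$
where the sum runs over weakly decreasing chains of subobjects that are eventually zero.
\end{prp}
\begin{proof}
Sort the morphisms $X\to M$ by their image $I\subset M$. The number of epimorphisms $X\to I$ is $\#\Aut I\cdot\sum_Ng^X_{I,N}$. By Lemma \ref{lmm:integral},
$$F(M)=\sum_{I\subset M}\#\Aut I\,\sum_N\int\big([I]\cdot[N]\big)=\sum_{I\subset M}y(I)F(I).$$
Iterating, we obtain
$$F(M)=\sum_{M\supset M_2\supset\dots\supset M_n}y(M_2)\cdots y(M_n)F(M_n).$$
A chain with $M_n\ne0$ contributes only to classes of length at least $n-1$. For the other chains $F(M_n)=r$. Now let $n$ tend to infinity.
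\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:main}]
Lemmas \ref{lmm:integral} and \ref{lmm:inverse} and Proposition \ref{prp:F} give
$$1=\sum_M\frac{\gamma_M\,y(M)}{\#\Aut M}F(M)
=r\cdot\sum_{M_1}\frac{\gamma_{M_1}}{\#\Aut M_1}\sum_{M_1\supset M_2\supset\cdots}\ \prod_{j\ge1}y(M_j).$$
Fix the classes $\lambda_j=\sum_S\lambda_j^S\,S$ of the objects $M_j$. Only the semisimple object $M_1$ of class $\lambda_1$ contributes. For it, \eqref{eq:euler} gives
$$\frac{\gamma_{M_1}}{\#\Aut M_1}=\prod_S\frac1{(q_S)_{\lambda_1^S}}.$$
A chain of subobjects of $M_1$ consists of one flag of $\End S$-subspaces for each $S$. So the number of chains with the prescribed classes is
$$\prod_S\frac{(q_S)_{\lambda_1^S}}{\prod_j(q_S)_{\lambda_j^S-\lambda_{j+1}^S}}.$$
By Lemma \ref{lmm:product}, the product of the last two expressions is $\prod_jf_{\lambda_j-\lambda_{j+1}}$. Summing over the $\lambda_j$ gives $T(f)$.
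\end{proof}

\begin{rmr}
Let $\cA$ be the category of nilpotent modules over a preprojective algebra. Then $f=\Exp(\sum x_i/(1-q))$, and $T(f)$ is Hua's series \cite{Hua} with $q$ replaced by $q^{-1}$. In this case Theorem \ref{thr:main} is a formula of Bozec, Schiffmann and Vasserot \cite{BSV}, proved there with Nakajima quiver varieties. Since $2$-Calabi--Yau categories are locally modelled on preprojective algebras \cite{Da}, their formula is the closest precursor of ours. The proof above needs no local models, works in every characteristic, and allows simple objects that are not absolutely simple. The descent through chains also resembles the reduction used by Olsson and Uno \cite{OU} for characters of parabolic subgroups of $\GL_n(\FF_q)$.
\end{rmr}

\section{Surface groups}\label{sec:surface}
Let $\Gamma=\langle A_1,B_1,\dots,A_g,B_g\mid\prod[A_i,B_i]=1\rangle$ with $g\ge1$. Consider the complex varieties
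$$X_n=\Hom(\Gamma,\GL_n)/\!\!/\GL_n,\qquad Y_n=\Hom(\Gamma,\SL_n)/\!\!/\SL_n.$$
Let $Z_n$ be the quotient of $Y_n$ by the group of characters $\Gamma\to\CC^\times$ of order dividing $n$. It is the component of the $\PGL_n$-character variety containing the trivial representation. The superscript $\irr$ denotes the locus of classes of irreducible linear representations.

For a partition $\lambda$, let $n(\lambda)=\sum_j(j-1)\lambda_j$, and let $h(z)$ be the hook length of a box $z$. Put
$$h_\lambda(q)=\Big(q^{-|\lambda|-2n(\lambda)}\prod_{z\in\lambda}(q^{h(z)}-1)^2\Big)^{g-1},\qquad H=\sum_\lambda h_\lambda(q)x^{|\lambda|}.$$
For series in one variable, $T$ is taken with respect to the form $\chi(m,n)=(2-2g)mn$ on $\NN$.

\begin{thr}\label{thr:GL}
Define $a=\sum_{n\ge1}a_nx^n$ and $b=\sum_{n\ge0}b_nx^n$ by
$$T\Big(\Exp\Big(\frac a{1-q}\Big)\Big)=\Pow(H,1-q),\qquad b=\Exp(a).$$
Then $a_n,b_n\in\ZZ[q]$. For every prime power $q$, they count the isomorphism classes of absolutely irreducible, respectively semisimple, $n$-dimensional representations of $\Gamma$ over $\FF_q$. Moreover,
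$$E(X_n^\irr)=(q-1)^{2g}E(Z_n^\irr)=a_n,\qquad E(X_n)=(q-1)^{2g}E(Z_n)=b_n.$$
\end{thr}

For $\SL_n$ we need one such pair of series for each $d\ge1$. Given $t\mid d$, let $c_{d,t}(l)$ be the number of $z\in\ZZ/d$ such that $lz$ has order $t$. Put
\begin{gather*}
H_{d,t}=\sum_\lambda h_\lambda(q^t)^{d/t}x^{d|\lambda|},\qquad
N_{d,t,m}=\frac1{md}\sum_{l\mid m}\mu(l)\,c_{d,t}(l)\,(q^{m/l}-1),\\
r^{(d)}=\prod_{t\mid d}\prod_{m\ge1}\psi_m(H_{d,t})^{N_{d,t,m}}.
\end{gather*}
Define series $f^{(d)}$ with constant term $1$ by
\begin{equation}\label{eq:twisted}
r^{(d)}\cdot\sum_\lambda x^{|\lambda|}\prod_{j\ge1}q^{(1-g)\lambda_j^2}\,f^{(d/\gcd(d,j))}_{\lambda_j-\lambda_{j+1}}=1\qquad(d\ge1).
\end{equation}
As in Lemma \ref{lmm:triangular}, these equations determine the $f_n^{(d)}\in\QQ[q^{\pm1}]$ by induction on $n$. Finally, put
$$a^{(d)}=(1-q)\Log f^{(d)},\qquad b^{(d)}=\Exp(a^{(d)}).$$
Since $\sum_{m\mid n}mN_{1,1,m}=q^n-1$, we have $r^{(1)}=\Pow(H,q-1)$ by \cite[Lemma 2.1]{MR1}. Hence $a^{(1)}=a$ and $b^{(1)}=b$.

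\begin{thr}\label{thr:SL}
Let $J(d)$ be the number of elements of order $d$ in $(\ZZ/d)^{2g}$. Then
$$E(Y_n^\irr)=\frac1{(q-1)^{2g}}\sum_{d\mid n}J(d)\,a_n^{(d)},\qquad
E(Y_n)=\frac1{(q-1)^{2g}}\sum_{d\mid n}J(d)\,b_n^{(d)}.$$
\end{thr}

We prove the two theorems together. Let $k=\FF_q$, and let $\cA$ be the category of Example \ref{exm:cy}(1). A complex character $\theta$ of the finite group $\Hom(\Gamma,k^\times)$ defines a ring homomorphism
$$\CC[\![\Lambda]\!]\to\CC[\![x]\!],\qquad x^M\mapsto\theta(\det M)\,x^{\dim M}.$$
Denote by $r^\theta,f^\theta,b^\theta,a^\theta$ the images of the series $r,f,b,a^{[1]}$ of Section \ref{sec:cat}. The order of $\theta$ always divides $q-1$. For $\theta=1$, the next lemma is contained in \cite{HRV}.

\begin{lmm}\label{lmm:r}
If $\theta$ has order $d$, then $r^\theta$ is the value of $r^{(d)}$ at $q=\#k$.
\end{lmm}
\begin{proof}
The character $\theta$ is an element of $H_1(\Gamma,\ZZ)\otimes\Hom(k^\times,\CC^\times)$. It can be written as $w\otimes\vartheta$, with $w$ primitive and $\vartheta$ of order $d$. The group $\Aut\Gamma$ acts transitively on primitive vectors. So we may assume that $\theta(\det\rho)=\vartheta(\det\rho(A_1))$ for every representation $\rho$.

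Let $G=\GL_n(k)$, and let $\pi$ be an irreducible complex representation of $G$. For any character $\eta$ of $k^\times$, Schur's lemma and orthogonality show that
$$\sum_{A,B\in G}\eta(\det A)\,\pi([A,B])$$
is the scalar $(\#G/\dim\pi)^2$ if $\pi\otimes(\eta\circ\det)\simeq\pi$, and is zero otherwise. Expanding the characteristic function of $1\in G$ in irreducible characters, we get
$$r_n^\theta=\sum_{\pi\simeq\pi\otimes(\vartheta\circ\det)}q^{(1-g)n^2}\Big(\frac{\#G}{\dim\pi}\Big)^{2g-2}.$$

We now use Green's classification \cite[Chapter IV]{Mac}. Fix an isomorphism between $\bar k^\times$ and the direct limit of the character groups of the $k_m^\times$. The representations $\pi$ then correspond to partition-valued functions $\boldsymbol\lambda$ on $\bar k^\times$, of total size $n$, that are invariant under $z\mapsto z^q$. By the degree formula, the summand above is $\prod_Oh_{\boldsymbol\lambda(O)}(q^{\#O})$, where $O$ runs over the Frobenius orbits. Tensoring with $\vartheta\circ\det$ translates $\boldsymbol\lambda$ by an element of order $d$. Thus we are summing over the functions $\boldsymbol\lambda$ that factor through $z\mapsto z^d$.

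Let $y\in\bar k^\times$ have degree $m$ over $k$, and let $t$ be the order of the $d$-th root of unity $y^{(q^m-1)/d}$. The preimage of the Frobenius orbit of $y$ under $z\mapsto z^d$ consists of $d/t$ orbits of size $mt$. So the orbit of $y$ contributes the factor $\psi_m(H_{d,t})$ to $r^\theta$.

It remains to count the orbits with given $m$ and $t$. Let $l\mid m$. As $y$ runs over $k_{m/l}^\times$, the element $y^{(q^{m/l}-1)/d}$ takes each value among the $d$-th roots of unity $(q^{m/l}-1)/d$ times. Its $l$-th power is $y^{(q^m-1)/d}$, because $q\equiv1\pmod d$. By M\"obius inversion over the subfields of $k_m$, the number of orbits is $N_{d,t,m}$.
\end{proof}

\begin{prp}\label{prp:theta}
If $\theta$ has order $d$, then $a^\theta$ and $b^\theta$ are the values of $a^{(d)}$ and $b^{(d)}$ at $q=\#k$.
\end{prp}
\begin{proof}
Apply the homomorphism defined by $\theta$ to Theorem \ref{thr:main}. By \eqref{eq:diff}, the factor $f_{\alpha_j}$ in $T(f)$ is accompanied by $x^{j\alpha_j}$, so it is weighted with $\theta^j(\det\alpha_j)$. The powers of $q$ depend only on dimensions. Therefore
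$$r^\theta\cdot\sum_\lambda x^{|\lambda|}\prod_{j\ge1}q^{(1-g)\lambda_j^2}\,f^{\theta^j}_{\lambda_j-\lambda_{j+1}}=1,$$
where $\lambda$ now runs over ordinary partitions. The character $\theta^j$ has order $d/\gcd(d,j)$. By Lemma \ref{lmm:r}, equation \eqref{eq:twisted} and induction on $n$, we get $f_n^\theta=f_n^{(d)}(q)$ for all $\theta$.

Let $\theta_m$ be the composite of $\theta$ with the norm $\Hom(\Gamma,k_m^\times)\to\Hom(\Gamma,k^\times)$. The norm is surjective, so $\theta_m$ also has order $d$. Restriction of scalars replaces the determinant of a representation by its norm. Hence the image of $a^{[m]}$ is $a^{\theta_m}(x^m)$, and \eqref{eq:f} becomes
$$\log f^\theta=\sum_{m\ge1}\frac{a^{\theta_m}(x^m)}{m(1-q^m)},\qquad \log b^\theta=\sum_{m\ge1}\frac{a^{\theta_m}(x^m)}m.$$
The first equation gives $a_n^\theta=a_n^{(d)}(q)$, by induction on $n$ for all finite fields at once. The second then gives $b_n^\theta=b_n^{(d)}(q)$.
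\end{proof}

\begin{proof}[Proof of Theorems \ref{thr:GL} and \ref{thr:SL}]
The counting statements of Theorem \ref{thr:GL} follow from Lemma \ref{lmm:product} and Proposition \ref{prp:theta} with $\theta=1$.

The quotient $X_n$ has a model of finite type over $\ZZ$ whose geometric points are the closed orbits \cite{Se}, that is, the classes of semisimple representations. By Lang's theorem, its $k$-points are the classes of semisimple representations over $k$. The $k$-points of the open subscheme $X_n^\irr$ are the absolutely irreducible ones. Theorem \ref{thr:katz} now gives $E(X_n)=b_n$ and $E(X_n^\irr)=a_n$, and shows that both lie in $\ZZ[q]$.

We have $X_n=(Y_n\times(\CC^\times)^{2g})/(\ZZ/n)^{2g}$, and the finite group acts trivially on the cohomology of the torus. Hence $E(X_n)=(q-1)^{2g}E(Z_n)$, and likewise for the irreducible loci.

The variety $Y_n$ is the fibre of the determinant map over the trivial character. The number of $k$-points of this fibre is $(q-1)^{-2g}\sum_\theta b_n^\theta$. Tensoring with a one-dimensional representation $L$ shows that $b_n^\theta=\theta(L)^nb_n^\theta$, so only characters with $\theta^n=1$ contribute. Take $B=\ZZ[1/n,e^{2\pi i/n}]$ in Theorem \ref{thr:katz}. Then $q\equiv1\pmod n$, and there are $J(d)$ characters of order $d$ for each $d\mid n$. Proposition \ref{prp:theta} gives the formula for $E(Y_n)$. The argument for $Y_n^\irr$ is the same.
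\end{proof}

\begin{exm}\label{exm:two}
For $g=n=2$, the formulas give
$$a_2=(q-1)^4(q^6+q^4-5q^2),\qquad b_2=(q-1)^4(q^6+2q^4+q^2+1),$$
and $b_2^{(2)}=(q-1)^4q^4$. Hence $E(Y_2)=q^6+17q^4+q^2+1$, in agreement with \cite{MM}. As a direct check, there are $360$ surjections $\Gamma\to\GL_2(\FF_2)\simeq S_3$, and they form $60=a_2(2)$ conjugacy classes.
\end{exm}

\section{Expansion at $q=1$}\label{sec:euler}
In this section $g\ge2$. To leading order at $q=1$, the equations \eqref{eq:twisted} become linear. Similar expansions are used in \cite{HRV} for twisted character varieties and in \cite{MR2} for free groups. We write $\zeta$ for the Riemann zeta function.

\begin{thr}\label{thr:euler}
We have the identities of Dirichlet series
\begin{align*}
\sum_{n\ge1}\frac{e(Y_n)}{n^s}&=\frac{\zeta(s-4g+2)\,\zeta(s-2g+1)}{\zeta(s-4g+3)\,\zeta(s-2g)\,\zeta(s-2g+2)},\\
\sum_{n\ge1}\frac{e(Z_n)}{n^s}&=\frac{\zeta(s-2g+1)}{\zeta(s)\,\zeta(s-2g+3)}.
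\end{align*}
The series for $Y_n^\irr$ and $Z_n^\irr$ are obtained by omitting the factor $\zeta(s-2g+1)$.
\end{thr}
\begin{proof}
Put $\epsilon=q-1$, and let $\varphi$ be Euler's function. Let $[d\mid n]$ be $1$ if $d$ divides $n$, and $0$ otherwise.

The polynomial $N_{d,t,m}$ is divisible by $\epsilon$, and $h_\lambda$ vanishes at $q=1$ to order $(2g-2)|\lambda|$. Since $4g-3\ge2g$, only the terms with $t=d$ and $\lambda=(1)$ contribute to $r^{(d)}-1$ modulo $\epsilon^{2g}$, and they contribute linearly. We have $c_{d,d}(l)=\varphi(d)$ if $\gcd(l,d)=1$, and $c_{d,d}(l)=0$ otherwise. Thus
$$N_{d,d,m}\equiv\epsilon\,\frac{\varphi(d)}d\sum_{l\mid m,\ \gcd(l,d)=1}\frac{\mu(l)}l=\epsilon\,\frac{\varphi(md)}{md}\pmod{\epsilon^2}.$$
The leading term of $h_{(1)}(q^{md})$ is $(md\epsilon)^{2g-2}$. For $n\ge1$, it follows that
$$r_n^{(d)}\equiv[d\mid n]\,\varphi(n)\,n^{2g-3}\epsilon^{2g-1}\pmod{\epsilon^{2g}}.$$

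By \eqref{eq:twisted} and induction on $n$, there are rational numbers $w_n^{(d)}$ such that $f_n^{(d)}\equiv-w_n^{(d)}\epsilon^{2g-1}$ modulo $\epsilon^{2g}$ for $n\ge1$. A product of two such coefficients vanishes modulo $\epsilon^{2g}$, so only rectangular partitions remain in \eqref{eq:twisted}. We obtain
$$\sum_{j\mid n}w_{n/j}^{(d/\gcd(d,j))}=[d\mid n]\,\varphi(n)\,n^{2g-3}.$$
For $j\mid n$, the number $d/\gcd(d,j)$ divides $n/j$ if and only if $d\mid n$. The unique solution of this system is therefore $w_n^{(d)}=[d\mid n]\,w_n$, where $\sum_{j\mid n}w_j=\varphi(n)n^{2g-3}$. Equivalently,
$$W(s):=\sum_{n\ge1}\frac{w_n}{n^s}=\frac{\zeta(s-2g+2)}{\zeta(s)\,\zeta(s-2g+3)}.$$

Next, $\log f^{(d)}\equiv f^{(d)}-1$ modulo $\epsilon^{2g}$, which means that
$$f_n^{(d)}\equiv\sum_{m\mid n}\frac{a^{(d)}_{n/m}(q^m)}{m(1-q^m)}\pmod{\epsilon^{2g}}.$$
By induction, $a_n^{(d)}$ is divisible by $\epsilon^{2g}$, and hence so is $b_n^{(d)}$ for $n\ge1$. Let $\bar a_n^{(d)}$ and $\bar b_n^{(d)}$ be the values of the two quotients at $q=1$. The last congruence and the relation $b^{(d)}=\Exp(a^{(d)})$ give
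\begin{equation}\label{eq:conv}
[d\mid n]\,w_n=\sum_{m\mid n}m^{2g-2}\,\bar a^{(d)}_{n/m},\qquad
\bar b_n^{(d)}=\sum_{m\mid n}m^{2g-1}\,\bar a^{(d)}_{n/m}.
\end{equation}
In particular, $\bar a_n^{(d)}=\bar b_n^{(d)}=0$ unless $d\mid n$.

By Theorem \ref{thr:GL}, $e(Z_n^\irr)=\bar a_n^{(1)}$. So the series for $Z_n^\irr$ is $W(s)/\zeta(s-2g+2)$. By Theorem \ref{thr:SL}, $e(Y_n^\irr)=\sum_dJ(d)\bar a_n^{(d)}$. Since $\sum_{d\mid n}J(d)=n^{2g}$, the series for $Y_n^\irr$ is $W(s-2g)/\zeta(s-2g+2)$. By the second equation in \eqref{eq:conv}, passing to $Z_n$ and $Y_n$ multiplies both series by $\zeta(s-2g+1)$.
\end{proof}

\begin{rmr}
It follows that $e(Y_n)$ is a multiplicative function of $n$. For a prime $p$, we get
$$e(Y_p)=(p-1)p^{4g-3}-(p^2-p+1)p^{2g-2},$$
which extends the cases $p=2,3$ of \cite{MM,BH}. For $g=2$ and $n=2,3,4$, the values of $e(Y_n)$ are $20$, $423$ and $1632$.

The lowest Taylor coefficient of $a_p$ at $q=1$ is $e(Z_p^\irr)=-1-p^{2g-3}$. So the positivity in $q-1$ conjectured in \cite{MR1} for free algebras does not carry over to surface groups.
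\end{rmr}

\section{Preprojective algebras and Higgs bundles}\label{sec:other}
In both cases, we specialize Theorem \ref{thr:main} along a homomorphism of monoids through which $\chi$ factors, namely the dimension vector or the rank. Such a specialization commutes with $T$, because the $\alpha_j$ in \eqref{eq:diff} vary independently.

\subsection{Preprojective algebras}
Let $Q$ be a finite quiver with vertex set $I$ and preprojective algebra $\Pi$. Let $A_\alpha(q)$ be the Kac polynomial, which counts absolutely indecomposable representations of $Q$ of dimension $\alpha\in\NN^I$. Fix a stability $I\to\ZZ$ and a slope $\nu\in\QQ$, and take $T$ with respect to the symmetrized Ringel form.

\begin{thr}\label{thr:preproj}
The absolutely stable $\Pi$-modules over $\FF_q$ of slope $\nu$ and dimension $\alpha$ are counted by a polynomial $a_\alpha\in\ZZ[q]$. The series $a=\sum a_\alpha x^\alpha$ is determined by
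$$T\Big(\Exp\Big(\frac a{1-q}\Big)\Big)=\Exp\Big(\frac q{1-q}\sum_{\alpha\text{ of slope }\nu}A_\alpha(q)\,x^\alpha\Big).$$
The polystable modules of slope $\nu$ are counted by $\Exp(a)$.
\end{thr}
\begin{proof}
For the category of all finite-dimensional $\Pi$-modules, Mozgovoy's formula \cite{Mo} (see also \cite{BSV}) states that $r$ specializes to
$$\Exp\Big(\frac q{q-1}\sum_\alpha A_\alpha(q)x^\alpha\Big).$$
If $N\subset X$ is a step of the Harder--Narasimhan filtration, then $\Hom(N,X/N)=0$. So Lemma \ref{lmm:integral} gives $r=\prod_\nu r_\nu$, where $r_\nu$ is the series of the category of semistable modules of slope $\nu$. Hence $\log r_\nu$ is the part of $\log r$ of slope $\nu$, and the right-hand side in the theorem is the specialization of $r_\nu^{-1}$.

By Lemma \ref{lmm:triangular}, the displayed equation has a unique solution $a$ over $\QQ(q)$. Its poles lie at $0$ and at roots of unity. By Theorem \ref{thr:main}, the value of $\Exp(a/(1-q))$ at any prime power is the specialization of the series $f$ of \eqref{eq:f}. As in Proposition \ref{prp:theta}, induction on $\alpha$ for all finite fields at once shows that $a$ and $\Exp(a)$ count the absolutely stable and the polystable modules. The former are the rational points of the moduli scheme of stable modules, so $a_\alpha\in\ZZ[q]$ by Theorem \ref{thr:katz}.
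\end{proof}

\subsection{Higgs bundles}
Fix $g\ge1$, and define $c_i$ by
$$\sum_ic_iz^i=\prod_{i=1}^g(1-\omega_iz)(1-q\omega_i^{-1}z).$$
The ring $K=\QQ(q)[c_1,\dots,c_g]$ consists of the Laurent polynomials in the $\omega_i$ that are invariant under permutations and under $\omega_i\mapsto q/\omega_i$. Extend $\psi_m$ to $K$ by $\omega_i\mapsto\omega_i^m$. Given a smooth projective geometrically connected curve $C$ of genus $g$ over $\FF_q$, we evaluate elements of $K$ by taking $\sum c_iz^i$ to be the numerator of the zeta function of $C$. Then $\psi_m$ corresponds to base change to $\FF_{q^m}$.

Schiffmann \cite{Sch} found explicit elements $A_{n,d}\in K$ that count the absolutely indecomposable vector bundles of rank $n$ and degree $d$ on $C$. A simpler expression for them is due to Mellit \cite{Mel}. We take $T$ as in Section \ref{sec:surface}.

\begin{thr}\label{thr:higgs}
Let $\nu\in\QQ$, and define $a\in xK[\![x]\!]$ by
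$$T\Big(\Exp\Big(\frac a{1-q}\Big)\Big)=\Exp\Big(\frac q{1-q}\sum_{n\ge1,\ n\nu\in\ZZ}A_{n,n\nu}\,x^n\Big).$$
The coefficients of $x^n$ in $a$ and in $\Exp(a)$ count the absolutely stable, respectively polystable, Higgs bundles of rank $n$ and slope $\nu$ on $C$. For a complex curve of genus $g$, the substitution $q=uv$, $\omega_i=u$ turns them into the $E$-polynomials of the moduli spaces of stable, respectively semistable, Higgs bundles.
\end{thr}
\begin{proof}
Mozgovoy and Schiffmann \cite{MS} proved that the series $r$ of the category of semistable Higgs bundles of slope $\nu$ specializes to
$$\Exp\Big(\frac q{q-1}\sum_nA_{n,n\nu}x^n\Big).$$
The counting statement follows from Theorem \ref{thr:main} as in the previous proof.

Over $\CC$, spread out the curve and its moduli spaces over a finitely generated ring; the relative moduli spaces exist by \cite{La}. Their points over a finite field are the absolutely stable, respectively polystable, Higgs bundles. The zeta function expresses each $c_i$ as a polynomial in $q$ and the numbers of points of the symmetric powers $S^jC$. After clearing denominators, we can therefore apply Theorem \ref{thr:katz}. The stated substitution results from
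$$\sum_jE(S^jC)z^j=\frac{(1-uz)^g(1-vz)^g}{(1-z)(1-uvz)}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
D. Baraglia and P. Hekmati, \emph{Arithmetic of singular character varieties and their $E$-polynomials}, Proc. Lond. Math. Soc. \textbf{114} (2017), 293--332.

\bibitem{BSV}
T. Bozec, O. Schiffmann and E. Vasserot, \emph{On the number of points of nilpotent quiver varieties over finite fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1501--1544.

\bibitem{CB}
W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem{Da}
B. Davison, \emph{Purity and $2$-Calabi--Yau categories}, Invent. Math. \textbf{238} (2024).

\bibitem{DHS}
B. Davison, L. Hennecart and S. Schlegel Mejia, \emph{BPS Lie algebras for totally negative $2$-Calabi--Yau categories and nonabelian Hodge theory for stacks}, arXiv:2212.07668.

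\bibitem{GK}
P. B. Gothen and A. D. King, \emph{Homological algebra of twisted quiver bundles}, J. London Math. Soc. \textbf{71} (2005), 85--99.

\bibitem{HRV}
T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by N. M. Katz, Invent. Math. \textbf{174} (2008), 555--624.

\bibitem{Hua}
J. Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra \textbf{226} (2000), 1011--1033.

\bibitem{Ko}
F. Korthauer, \emph{Arithmetic representation growth of virtually free groups}, arXiv:2201.12319.

\bibitem{La}
A. Langer, \emph{Semistable modules over Lie algebroids in positive characteristic}, Doc. Math. \textbf{19} (2014), 509--540.

\bibitem{LMN}
M. Logares, V. Mu\~noz and P. E. Newstead, \emph{Hodge polynomials of $\SL(2,\CC)$-character varieties for curves of small genus}, Rev. Mat. Complut. \textbf{26} (2013), 635--703.

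\bibitem{Mac}
I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MM}
J. Mart\'inez and V. Mu\~noz, \emph{$E$-polynomials of the $\SL(2,\CC)$-character varieties of surface groups}, Int. Math. Res. Not. (2016), 926--961.

\bibitem{Mel}
A. Mellit, \emph{Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)}, Invent. Math. \textbf{221} (2020), 301--327.

\bibitem{Mer}
M. Mereb, \emph{On the $E$-polynomials of a family of $\SL_n$-character varieties}, Math. Ann. \textbf{363} (2015), 857--892.

\bibitem{Mo}
S. Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.

\bibitem{MR1}
S. Mozgovoy and M. Reineke, \emph{On the number of stable quiver representations over finite fields}, arXiv:0708.1259.

\bibitem{MR2}
S. Mozgovoy and M. Reineke, \emph{Arithmetic of character varieties of free groups}, arXiv:1402.6923.

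\bibitem{MS}
S. Mozgovoy and O. Schiffmann, \emph{Counting Higgs bundles and type $A$ quiver bundles}, Compos. Math. \textbf{156} (2020), 744--769.

\bibitem{OU}
J. B. Olsson and K. Uno, \emph{Dade's conjecture for general linear groups in the defining characteristic}, Proc. London Math. Soc. \textbf{72} (1996), 359--384.

\bibitem{Re}
M. Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006), Article ID 70456.

\bibitem{Rie}
C. Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra \textbf{170} (1994), 526--546.

\bibitem{Sch}
O. Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. \textbf{183} (2016), 297--362.

\bibitem{Se}
C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977), 225--274.

\end{thebibliography}
\end{document}
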